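\documentclass{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\newtheorem*{thm*}{Theorem}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\mf}{mf}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\title{Donovan's conjecture fails for finitely generated pro-$p$ defect groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
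For every prime $p$ we construct a torsion-free pro-$p$ group on six generators that is the defect group of blocks of profinite groups with unbounded Morita Frobenius numbers. Hence the profinite analogues of Donovan's conjecture and of Kessar's rationality conjecture both fail for finitely generated defect groups, and a necessary condition given by Eisele and MacQuarrie is not sufficient. We also show that their version of the problem with a fixed pro-fusion system has a negative answer.
\end{abstract}

\section{Introduction}

Let $p$ be a prime, $k$ an algebraically closed field of characteristic $p$ and $G$ a profinite group. The completed group algebra $k[[G]]$ is a product of blocks, and each block has a conjugacy class of pro-$p$ defect groups~\cite{fm1}. Raising coefficients to the power $p^m$ is a ring automorphism of $k[G/U]$ for every open normal subgroup $U$, and hence of $k[[G]]$. We write $B^{(p^m)}$ for the image of a block $B$. The following invariant was introduced for finite groups by Kessar~\cite{ke04}.

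\begin{defi}
The \emph{Morita Frobenius number} $\mf(B)$ of a block $B$ of $k[[G]]$ is the least $m\geq1$ for which there is a $k$-linear Morita equivalence between $B$ and $B^{(p^m)}$.
\end{defi}

Donovan's conjecture asserts that the blocks of finite groups with a given defect group fall into finitely many Morita equivalence classes. By~\cite[Theorem 1.4]{ke04}, it amounts to bounding both the Cartan invariants and the Morita Frobenius numbers in terms of the defect group. The second bound is known as Kessar's rationality conjecture. A proof of Donovan's conjecture was recently announced in~\cite{oa26}, and Eisele and MacQuarrie have posed the corresponding problem for profinite groups~\cite[Question 1.3]{em26}.

\begin{que}[Eisele, MacQuarrie]\label{que:don}
Which pro-$p$ groups $D$ are the defect group of only finitely many Morita equivalence classes of blocks of profinite groups?
\end{que}

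Finiteness was proved for $\ZZ_p$ by Franquiz Flores and MacQuarrie~\cite{fm2}, for the infinite dihedral pro-$2$ group by Eisele, Franquiz Flores and MacQuarrie~\cite{efm}, and for $\ZZ_p^n$ in~\cite{em26}. It is also shown in~\cite{em26} that a block with a finitely generated defect group has a finite $\Ext$ quiver. The counterexample given there is an infinite product of cyclic groups.

Eisele and MacQuarrie observe that, for finiteness to hold, $\Aut(D)$ must have only finitely many conjugacy classes of $p'$-subgroups, and they leave open whether this suffices. Every finitely generated $D$ meets this condition, by the Schur--Zassenhaus theorem, since $\Aut(D)$ is then virtually pro-$p$~\cite[Chapter 5]{ddms}. They also propose the following variant.

\begin{que}[Eisele, MacQuarrie]\label{que:fus}
Given $D$ and a saturated pro-fusion system $\cF$ on $D$, do the blocks with pro-fusion system $\cF$ fall into finitely many Morita equivalence classes?
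\end{que}

We prove that the necessary condition does not even imply the rationality conjecture (see Theorem~\ref{thm:main}).

\begin{thm*}
For every prime $p$ there is a torsion-free pro-$p$ group $D$, generated by six elements, with the following property. Whenever $p^n\geq3$, some virtually pro-$p$ group has a block $B$ with defect group $D$ and $\mf(B)=p^n$.
\end{thm*}

It follows that, for blocks of finite groups, Morita Frobenius numbers are not bounded in terms of the number of generators of the defect group (Corollary~\ref{cor:finite}). By simpler constructions we show that Donovan's conjecture fails for free pro-$p$ groups of finite rank at least three (Proposition~\ref{prop:free}) and that Question~\ref{que:fus} has a negative answer (Proposition~\ref{prop:fus}). We do not obtain the full classification that Question~\ref{que:don} asks for. We also do not know whether the group in the theorem can be taken to be finitely presented.

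The first blocks of finite groups with Morita Frobenius number greater than one are due to Benson and Kessar~\cite{bk07}. As in their work, our blocks lie over a central character of a Heisenberg group, and that character is detected by commutation scalars in the basic algebra. Unbounded Morita Frobenius numbers were obtained by Livesey~\cite{li19} over a discrete valuation ring and by Eisele and Livesey~\cite{el22} over $k$. We use their technique of choosing the normal $p$-subgroup so that no symmetry can move the central character to a Galois conjugate.

In those examples the number of generators of the defect group grows with the Morita Frobenius number. To keep the defect group fixed, we let one of its elements act as a field automorphism on the whole tower of unramified $p$-extensions of $\ZZ_p$. The $p'$-groups then act on smaller and smaller open subgroups of $D$, and not on $D$ itself.

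We use the following conventions. Subgroups of profinite groups are closed, generation is topological, and homomorphisms and cochains are continuous, with $k$ discrete. Morita equivalence refers to categories of pseudocompact modules. We identify $H^1(P,k)$ with $\Hom(P,k)$ and write $\Phi(P)$ for the Frattini subgroup of a pro-$p$ group $P$.

In \S\ref{sec:prelim} we record the facts about blocks and Morita invariants that we need. The group $D$ and the blocks $B_\varphi$ are constructed in \S\ref{sec:def}, and their Morita Frobenius numbers are computed in \S\ref{sec:main}. The two simpler constructions are in \S\ref{sec:more}.

\section{Blocks and self-extensions of simple modules}\label{sec:prelim}

If $Z$ is an abelian pro-$p'$ group and $\varphi:Z\to k^\times$ is a homomorphism, then $e_\varphi\in k[[Z]]$ denotes the corresponding primitive idempotent.

\begin{lem}\label{lem:block}
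Let $G$ be a profinite group, $P$ a normal pro-$p$ subgroup and $Z$ a central pro-$p'$ subgroup. Suppose that $C_{G/U}(PU/U)\leq PZU/U$ for all $U$ in some base of open normal subgroups. Then, for each $\varphi:Z\to k^\times$, the algebra $k[[G]]e_\varphi$ is a block, and its defect groups are the Sylow $p$-subgroups of $G$.
\end{lem}

\begin{proof}
Take $U$ in the base with $U\cap Z\leq\ker\varphi$. The block idempotents of $k[G/U]$ are supported on $C_{G/U}(PU/U)$. This is the direct product of an abelian $p$-group and $ZU/U$, so they are supported on $ZU/U$. Hence the image of $e_\varphi$ is a block idempotent. It is fixed by every Brauer homomorphism, so it has maximal defect.

As $U$ varies, we see that $e_\varphi$ is primitive in the centre of $k[[G]]$, and that a defect group maps onto a Sylow $p$-subgroup of each $G/U$. It is therefore a Sylow $p$-subgroup of $G$.
\end{proof}

Let $S$ be a simple $k[[G]]$-module. We set $\cA^1(S):=H^1(G,\End_k(S))$ and let $\cA^2(S)$ be the subspace of $H^2(G,\End_k(S))$ spanned by the cup products of elements of $\cA^1(S)$. We write $\cA(S)$ for this pair of spaces together with the product $\cA^1(S)\times\cA^1(S)\to\cA^2(S)$.

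\begin{lem}\label{lem:ext}
Let $G$ and $S$ be as above.
\begin{enumerate}
\item If a Morita equivalence between two blocks sends $S$ to $S'$, then $\cA(S)\cong\cA(S')$.
\item If $\cA^1(S)$ is finite-dimensional then, for all sufficiently small open normal subgroups $U$, replacing $G$ by $G/U$ does not change $\cA(S)$.
\item Let $H=P\rtimes E$, with $P$ pro-$p$ and $E$ pro-$p'$, and let $L$ be a finite-dimensional $k[[H]]$-module on which $P$ acts trivially. Then
\[
H^*(H,L)\cong(H^*(P,k)\otimes_k L)^E.
\]
If $L$ is an $H$-algebra, then this is an isomorphism of algebras.
\end{enumerate}
\end{lem}

\begin{proof}
The space $H^i(G,\End_k(S))$ is $\Ext^i(S,S)$ in the category of pseudocompact modules~\cite{br66}, and the cup product is the Yoneda product, up to a universal sign. This gives (1).

Cohomology of $G$ is the direct limit of the cohomology of the $G/U$, and inflation is injective in degree one. So, for small $U$, both $\cA^1(S)$ and the finitely many linear relations among products are already present for $G/U$. This gives (2).

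Part (3) follows from the Lyndon--Hochschild--Serre spectral sequence, since $E$ is pro-$p'$.
\end{proof}

\section{Construction of $B_\varphi$}\label{sec:def}

We begin with the defect group, which depends only on $p$. For $m\geq0$, let $R_m$ be the ring of integers in the unramified extension of $\mathbb{Q}_p$ of degree $p^m$. We write $\sigma$ for the Frobenius automorphism of $\bigcup_mR_m$. We embed the residue field of this union in $k$ and denote reduction modulo $p$ by a bar. The traces $\Tr:R_{m+1}\to R_m$ are surjective, and we set
\[
V:=\varprojlim R_m,
\]
writing $v_m\in R_m$ for the components of $v\in V$. The action of $\sigma$ on $V$ extends to an action of $\ZZ_p$. Using the components with $m\geq n$, we may view $V$ as an $R_n$-module for every $n$.

By the normal basis theorem, $R_m$ is free of rank one over the group ring of its Galois group over $\ZZ_p$. This ring is local, so any element of trace $1$ is a generator. Hence any $v\in V$ with $v_0=1$ freely generates $V$ over the completed group ring $\ZZ_p[[\langle\sigma\rangle]]$. In particular, we can fix an automorphism $\iota$ of $V$ such that
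\[
\iota\sigma=\sigma^{-1}\iota.
\]

Next we set
\[
V'_m:=\bigoplus_{0\neq s\in\ZZ/p^m\ZZ}R_m\qquad\text{and}\qquad V':=\varprojlim V'_m,
\]
where the image of $(z_{s'})_{s'}\in V'_{m+1}$ has $s$-component $\sum_{s'\equiv s}\Tr(z_{s'})$, the congruence being modulo $p^m$. Again $V'$ is an $R_n$-module for every $n$, and $\sigma$ acts componentwise. For $u,x\in V$, the formula
\[
(u*x)_{m,s}:=\sigma^s(u_m)x_m
\]
defines an element $u*x\in V'$, because $\sum_{s'\equiv s}\sigma^{s'}(u_{m+1})=\sigma^s(u_m)$. This product is additive in $u$, is $R_n$-linear in $x$ and satisfies $\sigma(u*x)=\sigma(u)*\sigma(x)$.

Since $R_m$ is unramified, $u\otimes x\mapsto(\sigma^s(u)x)_s$ is an isomorphism from $R_m\otimes_{\ZZ_p}R_m$ to $\bigoplus_{s\in\ZZ/p^m\ZZ}R_m$. So $V'$ maps onto each $V'_m$ and is generated by the elements $u*x$.

Let $Q=\langle\gamma\rangle\cong\ZZ_p$, let $\Lambda$ be the unramified quadratic extension of $\ZZ_p$ and let $W$ be the additive group of $\Lambda[[Q]]$. We define $N$ to be the set $V\times V\times V\times V'\times V'\times W$ with the product
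\begin{align*}
&(u,x,y,x',y',w)(\tilde u,\tilde x,\tilde y,\tilde x',\tilde y',\tilde w)\\
&\quad=(u+\tilde u,\ x+\tilde x,\ y+\tilde y,\ x'+\tilde x'+u*\tilde x,\ y'+\tilde y'+\iota(u)*\tilde y,\ w+\tilde w).
\end{align*}
This is a pro-$p$ group of class two. We call its six coordinate subgroups $M$, $X$, $Y$, $X'$, $Y'$ and $W$, in that order. Its derived subgroup is $X'Y'$. As $\iota\sigma=\sigma^{-1}\iota$, an action of $Q$ on $N$ is given by
\[
{}^\gamma(u,x,y,x',y',w)=(\sigma u,\sigma x,\sigma^{-1}y,\sigma x',\sigma^{-1}y',\gamma w).
\]

\begin{lem}\label{lem:D}
The pro-$p$ group $D:=N\rtimes Q$ is torsion-free and is generated by six elements.
\end{lem}

\begin{proof}
The groups $X'Y'$, $N/X'Y'$ and $Q$ are torsion-free. As $\ZZ_p[[Q]]$-modules, $M$, $X$ and $Y$ need one generator each and $W$ needs two. These four subgroups generate $N$, and $\gamma$ is the sixth generator.
\end{proof}

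From now until the end of \S\ref{sec:main} we fix $n$ with $p^n\geq3$ and put
\[
d:=p^n,\qquad r:=p^d-1,\qquad\Omega:=\ZZ/d\ZZ,\qquad t:=\gamma^d.
\]
Note that $p$ has order $d$ modulo $r$. Also $-1$ is not a power of $p$ modulo $r$, since $p^{d-1}+1<r$.

For $i\in\ZZ/p^m\ZZ$, define $\epsilon_{m,i}\in\Hom(V,k)$ by $\epsilon_{m,i}(v)=\overline{v_m}^{\,p^i}$. For fixed $m$ these maps form a basis of $\Hom(R_m,k)$, and $\Hom(V,k)$ is the union of these spaces. We have
\begin{align}\label{eq:eps}
\epsilon_{m,i}\circ\sigma=\epsilon_{m,i+1},\qquad\epsilon_{m,i}=\sum_{i'\equiv i\ (\mathrm{mod}\ p^m)}\epsilon_{m+1,i'}.
\end{align}
Hence the maps $\epsilon_i:=\epsilon_{n,i}$, for $i\in\Omega$, form a basis of the space $\cV$ of $\sigma^d$-invariant elements of $\Hom(V,k)$. The maps $\epsilon'_j:=\epsilon_j\circ\iota$ form a second basis of $\cV$. The next lemma provides all the rigidity that we need.

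\begin{lem}\label{lem:rigid}
Let $a,b\in\Omega$. Suppose that a linear automorphism $\theta$ of $\cV$ satisfies $\theta(k\epsilon_i)=k\epsilon_{i+a}$ and $\theta(k\epsilon'_j)=k\epsilon'_{j+b}$, for all $i,j\in\Omega$. Then $a+b=0$.
\end{lem}

\begin{proof}
Precomposition with $\sigma$ sends $\epsilon_i$ to $\epsilon_{i+1}$ and $\epsilon'_j$ to $\epsilon'_{j-1}$. After composing $\theta$ with a power of this map, we have
\[
\theta(\epsilon_i)=\lambda_i\epsilon_i,\qquad\theta(\epsilon'_j)=\rho_j\epsilon'_{j+a+b},
\]
with $\lambda_i,\rho_j\in k^\times$. Write $\epsilon'_0=\sum_ic_i\epsilon_i$. Then $\epsilon'_j=\sum_ic_{i+j}\epsilon_i$, and so
\begin{align}\label{eq:coeff}
\lambda_ic_{i+j}=\rho_jc_{i+j+a+b},\qquad\text{for all }i,j\in\Omega.
\end{align}

Raising values to the power $p$ turns $\epsilon_i$ into $\epsilon_{i+1}$ and $\epsilon'_0$ into $\epsilon'_1$. This gives $c_{i+2}=c_i^p$. The non-empty set $\Sigma:=\{i\in\Omega\mid c_i\neq0\}$ is therefore stable under adding $2$, and so is a coset of a subgroup $\Omega_0$ of index at most two in $\Omega$.

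Let $i\in\Sigma$ and $s\in\Omega_0$. Comparing (\ref{eq:coeff}) for the pairs $(i,0)$ and $(i+s,-s)$ gives $\lambda_{i+s}/\lambda_i=\rho_{-s}/\rho_0$. This ratio does not depend on $i\in\Sigma$, so its $d$th power is $1$. As $d$ is a power of $p$, the ratio is $1$. Thus $\lambda_i$ is constant on $\Sigma$ and $\theta(\epsilon'_0)\in k\epsilon'_0$, which forces $a+b=0$.
\end{proof}

We now bring in the $p'$-group. For $l>1$ prime to $p$, let
\[
E_l:=\langle g_1,g_2,z\mid g_1^l=g_2^l=z^l=1,\ z\text{ central},\ g_1g_2=zg_2g_1\rangle
\]
be the Heisenberg group of order $l^3$. Over a faithful character $\varphi:\langle z\rangle\to k^\times$ there lies a unique simple $kE_l$-module $T_\varphi$. The images of the elements $g_1^ag_2^b$, for $a,b\in\ZZ/l\ZZ$, form a basis of $\End_k(T_\varphi)$. Under conjugation, this basis affords each linear character of $E_l/\langle z\rangle$ exactly once.

Let $F$ be the group of functions from $\Omega$ to the $(p^2-1)$th roots of unity in $\Lambda$, and let $\Delta\leq F$ consist of the constant functions. We set $E:=E_r\times F$ and $Z:=\langle z\rangle$. Fix a primitive $r$th root of unity $\omega\in R_n$. Then $E$ acts on $N$ as follows, with all coordinates not mentioned being fixed.
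\begin{itemize}
\item $g_1$ multiplies $x$ and $x'$ by $\omega$.
\item $g_2$ multiplies $y$ and $y'$ by $\omega$.
\item $f\in F$ multiplies the $s$th summand of $W=\bigoplus_{s\in\Omega}\gamma^s\Lambda[[\langle t\rangle]]$ by $f(s)$.
\end{itemize}
In particular, $Z$ acts trivially. We let $Q$ act on $E$ by
\[
{}^\gamma g_1=g_1^p,\qquad{}^\gamma g_2=g_2^{1/p},\qquad{}^\gamma z=z,\qquad({}^\gamma f)(s)=f(s-1),
\]
where $1/p$ is taken modulo $r$. Since $\sigma(\omega)=\omega^p$, the actions of $E$ and $Q$ on $N$ combine to an action of $E\rtimes Q$. Note that $t$ centralises $E$.

\begin{defi}
We set $G:=N\rtimes(E\rtimes Q)$, with open normal subgroups $P:=N\rtimes\langle t\rangle$ and $H:=P\rtimes E$. For each faithful $\varphi:Z\to k^\times$ we set $B_\varphi:=k[[G]]e_\varphi$.
\end{defi}

The group $G/H$ is cyclic of order $d$, and $D$ is a Sylow $p$-subgroup of $G$. For $h=(u,x,y,x',y',w)t^s\in P$, where $s\in\ZZ_p$, put
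\[
\tau(h):=\overline{s},\quad\mu_i(h):=\epsilon_i(u),\quad\nu_i(h):=\epsilon'_i(u),\quad\xi_i(h):=\epsilon_i(x),\quad\eta_i(h):=\epsilon_i(y).
\]
Then
\begin{align}\label{eq:H1}
H^1(P,k)=k\tau\oplus\bigoplus_{i\in\Omega}(k\mu_i\oplus k\xi_i\oplus k\eta_i)\oplus\Hom(W,k)^{\langle t\rangle},
\end{align}
and the $\nu_i$ span the same space as the $\mu_i$. The group $\Delta$ has no non-zero fixed points on the last summand, and $F$ acts trivially on all the others.

The group $E$ fixes each $\mu_i$, while $G/H$ permutes the $\mu_i$ regularly. Moreover, $E/Z$ acts faithfully on (\ref{eq:H1}). Hence $G/PZ$ acts faithfully on $P/\Phi(P)$. Applying Lemma~\ref{lem:block} with the open normal subgroups contained in $\Phi(P)$, we see that $B_\varphi$ is a block with defect group $D$.

\section{The Morita Frobenius number of $B_\varphi$}\label{sec:main}

We first determine the relevant cup products in $H^*(P,k)$.

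\begin{lem}\label{lem:cup}
Let $i,j\in\Omega$.
\begin{enumerate}
\item Every linear combination of $\tau$ and the $\mu_l$, $\xi_l$, $\eta_l$ has square zero.
\item $\xi_i\eta_j\neq0$.
\item $\tau\xi_i=\tau\eta_i=0$.
\item Each of $\mu_j\xi_i$ and $\nu_j\eta_i$ is zero if and only if $i\neq j$.
\end{enumerate}
\end{lem}

\begin{proof}
The classes in (1) are inflated from the quotient $R_n^3\times\langle t\rangle$ of $P$. This is a free abelian pro-$p$ group, so its cohomology is an exterior algebra, including when $p=2$.

For $\phi,\psi\in H^1(P,k)$, we have $\phi\psi=0$ if and only if some continuous $f:P\to k$ satisfies
\begin{align}\label{eq:cob}
f(h\tilde h)=f(h)+f(\tilde h)+\phi(h)\psi(\tilde h),\qquad\text{for all }h,\tilde h\in P.
\end{align}
The subgroups $X$ and $Y$ commute. So for $(\phi,\psi)=(\xi_i,\eta_j)$, equation (\ref{eq:cob}) would give $\epsilon_i(x)\epsilon_j(y)=0$ for all $x,y\in V$. This proves (2).

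By (\ref{eq:eps}), $\epsilon_i$ is the sum of an orbit of length $p$ of $\sigma^d$. Hence there is $\epsilon\in\Hom(V,k)$ with $\epsilon\circ\sigma^d=\epsilon+\epsilon_i$. With $h$ written as in \S\ref{sec:def}, the function $f(h)=\epsilon(x)$ solves (\ref{eq:cob}) for $(\tau,\xi_i)$, and $f(h)=-\epsilon(y)$ solves it for $(\tau,\eta_i)$. This proves (3).

If $i\neq j$, then
\[
f(h)=\big(\overline{x'_{n,j-i}}\big)^{p^i}
\]
solves (\ref{eq:cob}) for $(\mu_j,\xi_i)$, since $t$ acts trivially on $R_n$ and $V'_n$. Now suppose that $f$ solves (\ref{eq:cob}) for $(\mu_i,\xi_i)$. Then $f$ restricts to a homomorphism on $X'=V'$. Evaluating $f$ on the two products of an element of $M$ with an element of $X$ gives
\[
f(u*x)=\epsilon_i(u)\epsilon_i(x),\qquad\text{for all }u,x\in V.
\]
The restriction of $f$ to $V'$ factors through $V'_m$ for some $m\geq n$. So the left side is a linear combination of the functions $\epsilon_{m,l}(u)\epsilon_{m,l'}(x)$ with $l\neq l'$. By (\ref{eq:eps}), the right side is the sum of $\epsilon_{m,l}(u)\epsilon_{m,l'}(x)$ over all $l,l'$ congruent to $i$ modulo $d$, including the pairs with $l=l'$. These functions are linearly independent as $(l,l')$ varies, so we have a contradiction. The argument for $\nu_j\eta_i$ is the same, with $\iota(u)$, $y$, $y'$ in place of $u$, $x$, $x'$.
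\end{proof}

Let $\varphi:Z\to k^\times$ be faithful. There is a unique $\kappa\in(\ZZ/r\ZZ)^\times$ with $\varphi(z)^\kappa=\overline{\omega}$, and we put $\zeta_\varphi:=\overline{\omega}^{\,\kappa}$. This is a primitive $r$th root of unity, and
\begin{align}\label{eq:zeta}
\zeta_\varphi=\zeta_\vartheta^{\,p^m}\qquad\text{if }\vartheta=\varphi^{p^m}.
\end{align}
Let $\alpha,\beta\in\End_k(T_\varphi)$ be the images of $g_2^\kappa$ and $g_1^{-\kappa}$. Then
\[
g_1\alpha g_1^{-1}=\overline{\omega}\alpha,\qquad g_2\beta g_2^{-1}=\overline{\omega}\beta,\qquad\alpha\beta=\zeta_\varphi\beta\alpha.
\]

We let $F$ act trivially on $\End_k(T_\varphi)$. Let $\cA^1_\varphi$ be the degree one part of $(H^*(P,k)\otimes\End_k(T_\varphi))^E$, let $\cA^2_\varphi$ be the span of the products of two of its elements, and let $\cA_\varphi$ be this pair with its product. By (\ref{eq:H1}),
\[
\cA^1_\varphi=\cC\oplus\cX\oplus\cY.
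\]
Here $\cC$ has basis $\tau\otimes1$ and the $\mu_i\otimes1$, which we write simply as $\tau$ and $\mu_i$. The spaces $\cX$ and $\cY$ have bases
\[
\hat\xi_i:=\xi_i\otimes\alpha^{p^i}\quad(i\in\Omega)\qquad\text{and}\qquad\hat\eta_j:=\eta_j\otimes\beta^{p^j}\quad(j\in\Omega),
\]
respectively. In particular, $\dim\cA^1_\varphi=3d+1$ and
\begin{align}\label{eq:comm}
\hat\xi_i\hat\eta_j=-\zeta_\varphi^{\,p^{i+j}}\hat\eta_j\hat\xi_i.
\end{align}

\begin{lem}\label{lem:simples}
Every simple $B_\varphi$-module $S$ satisfies either $\cA(S)\cong\cA_\varphi$ or $\dim\cA^1(S)<3d+1$. The first case occurs.
\end{lem}

\begin{proof}
The group $P$ acts trivially on $S$. Let $T=T_\varphi\otimes\chi$ be a constituent of the restriction of $S$ to $H$, where $\chi:F\to k^\times$. The inertia group $I$ of $T$ is the stabiliser of $\chi$, since $T_\varphi$ is $\gamma$-stable. As $I/H$ is a $p$-group, Clifford theory shows that $S$ is induced from an extension $\tilde T$ of $T$ to $I$.

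So $S$ is the direct sum of the distinct conjugates of $T$. We write $\End_k(S)=L_0\oplus L_1$, where $L_0$ and $L_1$ are the diagonal and off-diagonal parts for this decomposition. Both are $G$-stable, and $L_0$ is the $G$-algebra coinduced from $\End_k(\tilde T)$.

The characters of $F$ on $L_1$ are non-trivial, but they are trivial on $\Delta$. Thus $L_1^H=0$. By the remark following (\ref{eq:H1}), we also have $(H^1(P,k)\otimes L_1)^F=0$, and so $H^1(H,L_1)=0$. The inflation-restriction sequence gives $H^1(G,L_1)=0$. Since $L_0$ is both a subalgebra and a direct summand, Shapiro's lemma now shows that $\cA(S)$ can be computed in $H^*(I,\End_k(\tilde T))$.

If $I=H$, then $\cA(S)\cong\cA_\varphi$ by Lemma~\ref{lem:ext}(3). This happens, for example, when $\chi$ is non-trivial on exactly one coordinate subgroup of $F$.

If $I>H$, then the cyclic group $I/H$ acts on $H^1(H,\End_k(T))=\cA^1_\varphi$. It fixes $\tau$ and permutes the $3d$ lines $k\mu_i$, $k\hat\xi_i$, $k\hat\eta_i$ freely. By inflation-restriction,
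\[
\dim\cA^1(S)\leq\dim H^1(I/H,k)+\dim(\cA^1_\varphi)^{I/H}\leq2+\frac{3d}{p}<3d+1.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:iso}
Let $\varphi:Z\to k^\times$ be faithful and let $\vartheta=\varphi^{p^m}$. If $\cA_\varphi\cong\cA_\vartheta$, then $d$ divides $m$.
\end{prop}

\begin{proof}
Let $\theta:\cA_\varphi\to\cA_\vartheta$ be an isomorphism. We use the same symbols for the bases on both sides.

The elements $\alpha^a\beta^b$, for $a,b\in\ZZ/r\ZZ$, are linearly independent. Together with Lemma~\ref{lem:cup}(2), this shows that the products $\hat\xi_i\hat\eta_j$ are linearly independent modulo the span $\cC\cA^1_\varphi=\cA^1_\varphi\cC$ of the products with a factor in $\cC$. For $c\in\cC$, Lemma~\ref{lem:cup}(1) and (\ref{eq:comm}) give
\[
\Big(c+\sum_ia_i\hat\xi_i+\sum_jb_j\hat\eta_j\Big)^2=\sum_{i,j}a_ib_j\big(1-\zeta_\varphi^{-p^{i+j}}\big)\hat\xi_i\hat\eta_j.
\]
The elements of square zero therefore form the union of the two subspaces $\cC\oplus\cX$ and $\cC\oplus\cY$. The same holds for $\vartheta$. So $\theta$ either preserves these two subspaces or swaps them, and $\theta(\cC)=\cC$.

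We now apply $\theta$ to (\ref{eq:comm}) and work modulo $\cC\cA^1_\vartheta$. Suppose first that $\theta$ swaps the two subspaces. Choose $i',j'$ such that $\hat\eta_{j'}$ occurs in $\theta(\hat\xi_i)$ and $\hat\xi_{i'}$ occurs in $\theta(\hat\eta_j)$. The coefficient of $\hat\xi_{i'}\hat\eta_{j'}$ gives
\[
\zeta_\varphi^{\,p^{i+j}}=\zeta_\vartheta^{-p^{i'+j'}}.
\]
By (\ref{eq:zeta}), $-1$ is then a power of $p$ modulo $r$, which is false.

So $\theta$ preserves both subspaces. Whenever $\hat\xi_{i'}$ occurs in $\theta(\hat\xi_i)$ and $\hat\eta_{j'}$ occurs in $\theta(\hat\eta_j)$, the same coefficient gives $\zeta_\varphi^{\,p^{i+j}}=\zeta_\vartheta^{\,p^{i'+j'}}$. That is,
\[
(i'-i)+(j'-j)=m\quad\text{in }\Omega.
\]
The pairs $(i,i')$ and $(j,j')$ vary independently. Hence there are $a,b\in\Omega$ with $a+b=m$ such that
\begin{align}\label{eq:lines}
\theta(\hat\xi_i)\in k^\times\hat\xi_{i+a}+\cC,\qquad\theta(\hat\eta_j)\in k^\times\hat\eta_{j+b}+\cC,\qquad\text{for all }i,j\in\Omega.
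\end{align}

Let $\cC\cC$ be the span of the products of two elements of $\cC$, and put
\[
K_i:=\{c\in\cC\mid c\hat\xi_i\in\cC\cC\},\qquad K'_j:=\{c\in\cC\mid c\hat\eta_j\in\cC\cC\}.
\]
By (\ref{eq:lines}), $\theta(K_i)=K_{i+a}$ and $\theta(K'_j)=K'_{j+b}$. Looking at the second tensor factor, $c\hat\xi_i$ lies in $\cC\cC$ only if it is zero, and likewise for $c\hat\eta_j$. So, by parts (3) and (4) of Lemma~\ref{lem:cup}, $K_i$ is spanned by $\tau$ and the $\mu_l$ with $l\neq i$, and $K'_j$ is spanned by $\tau$ and the $\nu_l$ with $l\neq j$. Consequently
\[
\bigcap_lK_l=k\tau,\qquad\bigcap_{l\neq i}K_l=k\tau\oplus k\mu_i,\qquad\bigcap_{l\neq j}K'_l=k\tau\oplus k\nu_j.
\]
Thus $\theta$ induces an automorphism of $\cC/k\tau\cong\cV$ sending $k\epsilon_i$ to $k\epsilon_{i+a}$ and $k\epsilon'_j$ to $k\epsilon'_{j+b}$. Lemma~\ref{lem:rigid} gives $m=a+b=0$ in $\Omega$.
\end{proof}

\begin{thm}\label{thm:main}
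Let $D$ be the group of Lemma~\ref{lem:D}. Whenever $p^n\geq3$, some virtually pro-$p$ group has a block $B$ with defect group $D$ and $\mf(B)=p^n$. In particular, $D$ is the defect group of infinitely many Morita equivalence classes of blocks.
\end{thm}

\begin{proof}
Take $B=B_\varphi$, for any faithful $\varphi$. Raising the coefficients of $e_\varphi$ to the power $p^m$ gives $e_\vartheta$, where $\vartheta=\varphi^{p^m}$. Hence $B^{(p^m)}=B_\vartheta$, and in particular $B^{(p^d)}=B$.

Suppose that $B_\varphi$ and $B_\vartheta$ are Morita equivalent. By Lemma~\ref{lem:simples}, there is a simple $B_\varphi$-module $S$ with $\cA(S)\cong\cA_\varphi$. By Lemma~\ref{lem:ext}(1), its image $S'$ satisfies $\cA(S')\cong\cA_\varphi$, so $\dim\cA^1(S')=3d+1$. Lemma~\ref{lem:simples} then gives $\cA(S')\cong\cA_\vartheta$, and Proposition~\ref{prop:iso} shows that $d$ divides $m$. Therefore $\mf(B)=d=p^n$.

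The last statement follows because Morita equivalent blocks have the same Morita Frobenius number.
\end{proof}

\begin{cor}\label{cor:finite}
Whenever $p^n\geq3$, some finite solvable group has a block with Morita Frobenius number $p^n$ whose defect groups are generated by six elements.
\end{cor}

\begin{proof}
The blocks $B_\varphi$ have finitely many simple modules in total. By Lemma~\ref{lem:ext}(2), there is an open normal subgroup $U\leq\Phi(P)$ of $G$ such that passing to $G/U$ changes none of the $\cA(S)$. Each $k[G/U]e_\varphi$ is a block with defect group $D/U$ and has the same simple modules as $B_\varphi$. The proof of Theorem~\ref{thm:main} now applies to these blocks unchanged.
\end{proof}

\section{Free defect groups and fixed fusion}\label{sec:more}

If we only ask for infinitely many Morita equivalence classes, then the defect group can be finitely presented.

\begin{prop}\label{prop:free}
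Let $D$ be a free pro-$p$ group of finite rank at least two, and at least three if $p=2$. Then the number of simple modules in a block with defect group $D$ is unbounded.
\end{prop}

\begin{proof}
Write $D$ as a free pro-$p$ product $L\amalg Q$, with $L$ free and $Q=\langle\gamma\rangle\cong\ZZ_p$. The group $L$ has an automorphism $\delta$ of prime order $l\neq p$. For $p$ odd we invert one basis element. For $p=2$ we take $x\mapsto y\mapsto y^{-1}x^{-1}$ on two basis elements. In both cases the other basis elements are fixed.

Let $d=p^n$ and $t=\gamma^d$, let $N$ be the normal closure of $L$ in $D$ and let $P=N\rtimes\langle t\rangle$. By Schreier's method,
\[
P=\langle t\rangle\amalg L_0\amalg\dots\amalg L_{d-1},\qquad\text{where }L_s:=\gamma^sL\gamma^{-s}.
\]
Let $E=C_l^d$ act on $P$, with the $s$th factor acting on $L_s$ as the conjugate of $\delta$ by $\gamma^s$ and trivially on the other free factors. This action preserves $N$ and commutes with conjugation by $t$. It follows that conjugation by $\gamma$ permutes the factors of $E$ cyclically.

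We can therefore form $G=N\rtimes(E\rtimes Q)$, which has $D$ as a Sylow $p$-subgroup. The group $G/P\cong C_l\wr C_d$ acts faithfully on $P/\Phi(P)$. By Lemma~\ref{lem:block} with $Z=1$, the algebra $k[[G]]$ is a block with defect group $D$. Its simple modules correspond to the orbits of $C_d$ on the characters of $E$, so there are at least $l^d/d$ of them.
\end{proof}

Finally we answer Question~\ref{que:fus}. The defect group here is not finitely generated.

\begin{prop}\label{prop:fus}
There is a profinite group with infinitely many pairwise Morita inequivalent blocks that have the same defect group $D\cong\prod_{\mathbb{N}}\ZZ_p$ and the same pro-fusion system.
\end{prop}

\begin{proof}
For each prime $l\neq p$, let $\omega_l$ be a primitive $l$th root of unity in an algebraic closure of $\mathbb{Q}_p$ and put $D_l:=\ZZ_p[\omega_l]\oplus\ZZ_p[\omega_l]$. This has rank $2f_l$ over $\ZZ_p$, where $f_l$ is the order of $p$ modulo $l$. Let the Heisenberg group $E_l$ act on $D_l$, with $g_i$ multiplying the $i$th summand by $\omega_l$ and fixing the other. Set
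\[
G:=\prod_l(D_l\rtimes E_l),\qquad D:=\prod_lD_l,\qquad Z:=\prod_lZ(E_l).
\]
Let $\varphi_l:Z\to k^\times$ be faithful on $Z(E_l)$ and trivial on the other factors. By Lemma~\ref{lem:block}, $B_l:=k[[G]]e_{\varphi_l}$ is a block with defect group $D$.

Consider the finite quotients $\overline{G}=\prod_{q\leq j}(D_q/p^jD_q\rtimes E_q)$, for $j\geq l$. The image of $B_l$ is a block with normal defect group $\overline{D}$, and its maximal Brauer pair $(\overline{D},e_{\varphi_l})$ is $\overline{G}$-stable. Its fusion system is therefore $\cF_{\overline{D}}(\overline{G})$. The pro-fusion system of $B_l$ is the inverse limit of these fusion systems~\cite{efm}, so it does not depend on $l$.

A simple $B_l$-module $S$ is the tensor product of $T_{\varphi_l}$ with a linear character. Hence $\End_k(S)$ is the regular module of $E_l/Z(E_l)$, with the other factors of $G$ acting trivially. For $q\neq l$, the group $E_q$ has no non-zero fixed points on $\Hom(D_q,k)$. So Lemma~\ref{lem:ext}(3) gives
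\[
\dim\cA^1(S)=\dim\Hom(D_l,k)=2f_l.
\]
The numbers $f_l$ are unbounded, and the result follows from Lemma~\ref{lem:ext}(1).
\end{proof}

\end{document}
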